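\documentclass{amsart}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Qa}{\mathbb{Q}^{\mathrm{alg}}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Km}{\mathcal{K}^\mu}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\ldim}{\operatorname{l.dim}}
\newcommand{\trd}{\operatorname{tr.d}}
\newcommand{\loc}{\operatorname{loc}}

\begin{document}

\title{Bad fields with torsion, by counting green points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
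We give a short construction of bad fields of characteristic zero and Morley rank two whose green subgroup has any prescribed divisible torsion.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Caycedo and Hils \cite{CH}: for every divisible group $\nu$ of roots of unity, there is a field of characteristic $0$ and Morley rank $2$ with a strongly minimal multiplicative subgroup whose torsion is $\nu$. The collapse is carried out in full. Beyond textbook material we use only the Weak CIT, Laurent's theorem on torsion points and two facts on Kummer genericity, all of which are also used in \cite{CH}.

A field of finite Morley rank is \emph{bad} if its multiplicative group has an infinite proper definable subgroup, whose elements are called \emph{green}. Such fields first came up in work on the Cherlin--Zilber conjecture. Poizat \cite{Poi} built an analogue of infinite rank by Hrushovski's method \cite{Hru}. Baudisch, Hils, Martin-Pizarro and Wagner \cite{BHMW} collapsed it to a bad field with torsion-free green subgroup, and Hils \cite{Hil} closed a gap, noticed by Roche, concerning the choice of green roots. Allowing torsion requires the predimension inequality to remain first order. Caycedo \cite{Cay,CH} proved this by combining the Weak CIT with Laurent's theorem, an idea credited in \cite{CH} to Zilber. The bad fields of \cite{CH} are then obtained by going through the collapse of \cite{BHMW} again.

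That collapse selects one family of codes for each class of extensions under toric correspondence, attaches difference sequences to the codes, and bounds the length of these sequences by means of a combinatorial counting lemma; see \cite{Wag} for a survey. We need none of these. We simply bound the \emph{number} of green points on each suitable variety, away from its exceptional subvarieties, in terms of the degrees of its equations. Two observations make this work.
\begin{itemize}
\item An uncountable set of such points is automatically Zariski dense (Lemma~\ref{L:uncountable}). So no general position has to be imposed on the points, and the bounds come from compactness and the pigeonhole principle.
\item By the Weak CIT, the predimension cannot drop in an ultraproduct (Lemma~\ref{L:semi}). This one lemma replaces the explicit axioms of \cite{CH}, both for the predimension inequality and for existential closedness.
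\end{itemize}

The framework is inherited. The predimension and the free amalgam are Poizat's, and the use of a bound $\mu$ and the shape of Proposition~\ref{P:amalgam} are Hrushovski's. Lemmas~\ref{L:definable}--\ref{L:minimal} adapt lemmas of \cite{BHMW,Hil,CH}. The idea of translating a variety so that it is defined over one side of an amalgam comes from \cite{BMPZ,BHMW}. Our notion of closedness is that of \cite{BHMW}, and the second half of the proof of Proposition~\ref{P:closed} is an ultraproduct version of an argument given there. Since our bounds are different, we do not claim that our theory coincides with one of those in \cite{CH}, which also depend on choices.

Section~\ref{S:axiom} treats the free amalgamation class. In Section~\ref{S:codes} we introduce codes and choose the bounds. The main result, Theorem~\ref{T:main}, is proved in Section~\ref{S:main}.

\section{Axiomatisability of the free amalgamation class}\label{S:axiom}

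All fields are algebraically closed and contain a fixed copy of $\Qa$. We write $\acl$ for algebraic closure in the field sense and $\Tor$ for the group of roots of unity. A \emph{variety} is a Zariski closed subset of some $\Gm^n$, and a \emph{torus} is a connected algebraic subgroup of $\Gm^n$. A variety has \emph{complexity $\leq j$} if $n\leq j$ and it is cut out by polynomials of degree $\leq j$. These varieties form finitely many $\emptyset$-definable families, and multiplicative translation preserves complexity.

The \emph{minimal torus} of an irreducible variety $X$ is the smallest torus $T$ such that $X$ lies in a coset of $T$. We call $X$ \emph{free} if $T=\Gm^n$, and put
\[
\ldim X=\dim T,\qquad \cd X=\ldim X-\dim X,\qquad \delta(X)=\dim X-\cd X .
\]
For fields $B\subseteq N$ and a tuple $x$ from $N^*$, let $\ldim(x/B)$, $\cd(x/B)$ and $\delta(x/B)$ be the corresponding invariants of the locus $\loc(x/B)$. Thus $\ldim(x/B)$ is the dimension of the span of $x$ in the $\Q$-vector space $N^*/B^*$, and $\delta(x/B)=2\trd(x/B)-\ldim(x/B)$. If $C=\acl(Bx)$, then $\ldim(xy/B)\geq\ldim(x/B)+\ldim(y/C)$, so
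\begin{equation}\label{E:add}
\cd(xy/B)\geq\cd(x/B)+\cd(y/C),\qquad \delta(xy/B)\leq\delta(x/B)+\delta(y/C).
\end{equation}

The first fact is Zilber's Weak CIT \cite{Zil02}, in the form of \cite[Corollaire 3.7]{Poi}. (To pass from that statement to ours, take $Y$ of maximal dimension subject to $X\subseteq Y\subseteq V$ and $\cd Y\leq\cd X$.) The second is due to Laurent \cite{Lau}.

\begin{fact}\label{F:WCIT}
For each $j$ there is a finite set $\mathcal T_j$ of tori with the following property. If $V$ has complexity $\leq j$ and $X\subseteq V$ is irreducible, then there is an irreducible $Y$ with $X\subseteq Y\subseteq V$ and $\cd Y\leq\cd X$ whose minimal torus belongs to $\mathcal T_j$.
\end{fact}

\begin{fact}\label{F:Laurent}
The torsion points of a variety $X\subseteq\Gm^n$ are covered by finitely many cosets $\zeta T\subseteq X$, with $\zeta\in\Tor^n$ and $T$ a torus.
\end{fact}

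A \emph{structure} is a field $N$ with a predicate for a divisible subgroup $U(N)$ of $N^*$, the group of \emph{green} points. Its \emph{green torsion} is $U(N)\cap\Tor$. Every (algebraically closed) subfield $B$ is a structure with $U(B)=U(N)\cap B$, and $U(N)/U(B)$ is a subspace of $N^*/B^*$.

We write $B\leq N$, and call $B$ \emph{self-sufficient} in $N$, if $\delta(x/B)\geq0$ for all green tuples $x$ from $N$. Let $\cd(N/B)$ be the supremum of $\cd(x/B)$ over these tuples. Note that $\cd(N/B)=0$ implies $B\leq N$. If $\trd(C/B)$ is finite, put
\[
\delta(C/B)=2\trd(C/B)-\dim_\Q U(C)/U(B).
\]
This is additive in towers, and $\delta(\acl(Bx)/B)\leq\delta(x/B)$ for green $x$. If $B\leq C$, then $\delta(C/B)\geq0$; in particular $U(C)/U(B)$ is finite-dimensional, hence countable.

\begin{lemma}\label{L:basic}
\begin{enumerate}[\upshape(1)]
\item The relation $\leq$ is transitive.
\item Let $B\leq N$, and consider the intermediate fields of finite transcendence degree over $B$. If $C$ is one of them and $\delta(C/B)\leq\delta(D/B)$ for all those $D$ which contain $C$, then $C\leq N$. In particular, each of them is contained in one which is self-sufficient in $N$.
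\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $B\leq C\leq N$ and let $x$ be green. Choose a green basis $y$ for the intersection of $U(C)/U(B)$ with the span of $x$. Then $\ldim(x/B)=\ldim(y/B)+\ldim(x/C)$ and $\trd(x/B)\geq\trd(y/B)+\trd(x/C)$. So $\delta(x/B)\geq\delta(y/B)+\delta(x/C)\geq0$.

(2) For green $x$ and $D=\acl(Cx)$ we have $\delta(x/C)\geq\delta(D/B)-\delta(C/B)\geq0$. For the last assertion, minimise $\delta(D/B)$ over $D\supseteq C$.
\end{proof}

If $B$ is a common substructure of $A$ and $M$, place $A$ and $M$ algebraically independently over $B$. The \emph{free amalgam} $A\otimes_BM$ is the field $\acl(AM)$ with green group $U(A)U(M)$. As $A\cap M=B$, it extends both structures. For green tuples $a$ from $A$ and $m$ from $M$ of the same length,
\begin{equation}\label{E:amalgam}
\loc(am/M)=m\cdot\loc(a/B),
\end{equation}
where $am$ is the coordinatewise product. Hence $B\leq A$ implies $M\leq A\otimes_BM$.

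Let $\K$ be the class of structures $N$ with $\Qa\leq N$ and $U(\Qa)\subseteq\Tor$. Its members with green torsion $\nu$ form the free amalgamation class of \cite{Poi,CH}. The class $\K$ is closed under substructures, self-sufficient extensions and unions of chains.

When an ultrafilter is given, we denote the ultraproduct of fields, tuples or varieties of bounded complexity by dropping the index $i$.

\begin{lemma}\label{L:semi}
Let $M_i\subseteq N_i$ be fields and $x$ a tuple from $N^*$. For almost all $i$,
\[
\trd(x/M)\geq\trd(x_i/M_i)\quad\text{and}\quad\cd(x/M)\leq\cd(x_i/M_i).
\]
Hence, for structures, the conditions $M_i\leq N_i$ and $\cd(N_i/M_i)\leq j$ pass to ultraproducts.
\end{lemma}

\begin{proof}
Write $X=\loc(x/M)$ as an ultraproduct of varieties $X_i$ over $M_i$ of complexity $\leq j$. For almost all $i$ we have $\dim X_i=\dim X$ and $L_i:=\loc(x_i/M_i)\subseteq X_i$. This gives the first inequality. Apply Fact~\ref{F:WCIT} to $L_i\subseteq X_i$ to get $Y_i$. Almost all $Y_i$ have the same minimal torus $T$. Then $x_i\in c_iT$ with $c_i$ in $M_i$, so $X\subseteq cT$. Therefore $\cd X\leq\dim T-\dim X\leq\cd Y_i\leq\cd L_i$.
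\end{proof}

\begin{lemma}\label{L:torsion}
If $U(N_i)\subseteq\Tor$ for all $i$, then $\cd(N/\Qa)=0$ and $N\in\K$.
\end{lemma}

\begin{proof}
Let $x$ be green and $X=\loc(x/\Qa)$. Almost all $x_i$ are torsion points of $X$, so $x$ lies in one of the cosets $\zeta T\subseteq X$ of Fact~\ref{F:Laurent}. Thus $X=\zeta T$. So $\cd(x/\Qa)=0$, and $x$ is torsion if it is algebraic.
\end{proof}

Recall that, by the Keisler--Shelah theorem, a class closed under isomorphisms, ultraproducts and ultraroots is elementary.

\begin{theorem}\label{T:elementary}
The class $\K$ is elementary, and so is its subclass with green torsion $\nu$, for each divisible $\nu\subseteq\Tor$.
\end{theorem}

\begin{proof}
Let $N_i\in\K$, and let $B\subseteq N$ be the ultraproduct of the substructures $\Qa\leq N_i$. Then $B\in\K$ by Lemma~\ref{L:torsion} and $B\leq N$ by Lemma~\ref{L:semi}, so $N\in\K$. An ultraroot is a substructure, so $\K$ is elementary. To fix the green torsion, say for each $r$ whether the primitive $r$-th roots of unity are green.
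\end{proof}

\section{Codes}\label{S:codes}

An irreducible variety $V$ is \emph{Kummer generic} if $\sqrt[r]{V}=\{x\mid x^r\in V\}$ is irreducible for all $r\geq1$. Such a variety is free, and its translates are Kummer generic. Part (1) of the next fact is due to Zilber \cite{Zil06} and part (2) to Hils \cite{Hil}; see also \cite[Theorems 1.1 and 1.2]{BGH}.

\begin{fact}\label{F:Kummer}
\begin{enumerate}[\upshape(1)]
\item If $V$ is free, then for some $r$ all irreducible components of $\sqrt[r]{V}$ are Kummer generic.
\item In a definable family of varieties, the set of parameters of the Kummer generic members is definable.
\end{enumerate}
\end{fact}

\begin{definition}
Let $W\subseteq\Gm^n$ be irreducible. An irreducible $X\subsetneq W$ is \emph{exceptional} if $\dim X>0$ and $\delta(X)\geq0$. Let $W^\circ$ be the set of points of $W$ which lie on no exceptional subvariety.

We call $W$ a \emph{code} if it is Kummer generic, $n=2\dim W>0$, and $W^\circ$ is Zariski dense in $W$. A \emph{solution} of $W$ in a structure $N$ is a point of $W^\circ\cap U(N)^n$.
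\end{definition}

So for us a code is a single variety. It satisfies $\delta(W)=0$ and $\cd W=\dim W>0$. Its stabiliser in $\Gm^n$ is finite, since otherwise $W$ would be a union of cosets of a non-trivial torus, and these would be exceptional. Translates of codes are codes, and translation by a green point preserves the number of solutions. An example is the line $L_c$ given by $x_1+x_2=c$, for $c\neq0$: Fermat curves are irreducible, and $L_c^\circ=L_c$.

\begin{lemma}\label{L:definable}
Let $W\subseteq\Gm^{2k}$ be free, of dimension $k$ and complexity $\leq j$. A point $x\in W$ lies outside $W^\circ$ if and only if, for some proper subtorus $T\in\mathcal T_j$ of $\Gm^{2k}$,
\begin{equation}\label{E:exc}
\dim_x(W\cap xT)\geq\max(1,\tfrac12\dim T).
\end{equation}
Hence, for bounded complexity, ``$W$ is a code and $x\in W^\circ$'' is expressed by a formula in the language of rings.
\end{lemma}

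\begin{proof}
If \eqref{E:exc} holds, a component of $W\cap xT$ through $x$ of largest dimension is exceptional; it differs from $W$ because $W$ is free. Conversely, let $X\ni x$ be exceptional, and take $Y\supseteq X$ with minimal torus $T$ as in Fact~\ref{F:WCIT}. Then $Y\subseteq W\cap xT$ and
\[
\dim T=\dim Y+\cd Y\leq\dim Y+\cd X\leq\dim Y+\dim X .
\]
The right-hand side is at most $2\dim Y$ and less than $2k$, as required. The last assertion follows from Fact~\ref{F:Kummer}(2) and the definability of local dimension.
\end{proof}

\subsection{Extensions defined by codes}

\begin{lemma}\label{L:BV}
Let $V$ be a Kummer generic variety over a structure $B$. Up to isomorphism over $B$ there is a unique extension $B[V]=\acl(Ba)$ in which $a$ is a green generic point of $V$ over $B$ that spans $U(B[V])/U(B)$. We have $\cd(B[V]/B)=\cd V$. If $V$ is a code, then $B\leq B[V]$.
\end{lemma}

\begin{proof}
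Take $a$ generic, choose a compatible system of roots $a^{1/r}$, and let the green group be generated by $U(B)$ and the coordinates of these roots. It is divisible, and it meets $B$ in $U(B)$ because $V$ is free. Every extension as in the statement arises in this way, from a system of green roots. Since $a^{1/r}$ is generic in the irreducible variety $\sqrt[r]{V}$, any two systems have the same field type over $B$. This gives uniqueness.

Let $y$ be green in $B[V]$. Then $y$ lies in the span of $a$, so $\cd(y/B)\leq\cd(ya/B)=\cd V$ by \eqref{E:add}. If $V$ is a code, then $a\in V^\circ$, so the locus $X$ of $a$ over $\acl(By)$ is not exceptional, and hence $\delta(X)\leq0$. By \eqref{E:add}, $0=\delta(ya/B)\leq\delta(y/B)+\delta(X)\leq\delta(y/B)$.
\end{proof}

By uniqueness, $M[V]\cong B[V]\otimes_BM$ whenever $B\subseteq M$.

\begin{lemma}\label{L:solution}
Let $B\leq N$, let $W$ be a code over $B$, and let $e$ be a solution of $W$ in $N$ which is not in $B$. Then $e$ is generic in $W$ over $B$ and is a basis of $U(\acl(Be))/U(B)$. Moreover $B[W]\cong\acl(Be)\leq N$.
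\end{lemma}

\begin{proof}
The variety $\loc(e/B)$ has positive dimension and $\delta\geq0$, and it meets $W^\circ$. So it is $W$. Now $0\leq\delta(\acl(Be)/B)\leq\delta(e/B)=0$. Thus $e$ is a basis, and Lemmas~\ref{L:BV} and~\ref{L:basic}(2) apply.
\end{proof}

A proper extension $B\leq A$ of finite transcendence degree is \emph{minimal} if no $C\leq A$ lies strictly between $B$ and $A$. Every self-sufficient extension of finite transcendence degree is a finite tower of minimal ones.

\begin{lemma}\label{L:minimal}
A minimal extension $B\leq A$ is of one of the following kinds.
\begin{enumerate}[\upshape(1)]
\item White generic: $\trd(A/B)=1$ and $U(A)=U(B)$. Here $\delta(A/B)=2$.
\item Green generic: $A\cong B[\Gm]$. Here $\delta(A/B)=1$.
\item Prealgebraic: $A\cong B[V]$ for a code $V$ over $B$. Here $\delta(A/B)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{L:basic}(2), any $C$ with $B\subsetneq C\subseteq A$ and $\delta(C/B)$ least is self-sufficient in $A$, hence equal to $A$. Therefore
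\begin{equation}\label{E:min}
\delta(C/B)>\delta(A/B)\quad\text{whenever }B\subsetneq C\subsetneq A.
\end{equation}
If $U(A)=U(B)$, all intermediate fields are self-sufficient and we are in case (1). Otherwise take a green $g\in A\setminus B$. As $\delta(\acl(Bg)/B)\leq1$, either we are in case (2) or $\delta(A/B)=0$.

Suppose $\delta(A/B)=0$, and let $k=\trd(A/B)$. A green basis $a$ of $U(A)/U(B)$ has length $2k$. Since $\delta(a/B)\geq0$, the free variety $V=\loc(a/B)$ has dimension $k$. Replacing $a$ by a green root, we may assume that $V$ is Kummer generic, by Fact~\ref{F:Kummer}(1). Then $A\cong B[V]$, and it remains to see that $a\in V^\circ$.

If not, \eqref{E:exc} holds at $a$ for a proper subtorus $T$. Let $y$ be the image of $a$ in $\Gm^{2k}/T\cong\Gm^{2k-\dim T}$. It is green and multiplicatively independent over $B$. Since $a$ is generic, $d:=\trd(a/By)$ equals $\dim_a(V\cap aT)$. So $d\geq1$, and $C=\acl(By)$ lies strictly between $B$ and $A$. But
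\[
\delta(C/B)\leq\delta(y/B)=2(k-d)-(2k-\dim T)\leq0,
\]
contradicting \eqref{E:min}.
\end{proof}

Different codes may define the same extension. The next lemma is all we need to know about this.

\begin{lemma}\label{L:transfer}
Let $V$ and $W\subseteq\Gm^n$ be codes over $M$, and let $N=M[V]$. Suppose that $W$ has a solution $e$ in $N$ which is not in $M$, and that its solutions in $N$ meet more than $l$ cosets of $\Tor^n$. Then $V$ has more than $l$ solutions in $N$.
\end{lemma}

\begin{proof}
Write $N=\acl(Ma)$ as in Lemma~\ref{L:BV}. By Lemma~\ref{L:solution}, $C=\acl(Me)\leq N$. As $\trd(N/C)<\dim V$, the solution $a$ of $V$ is not generic over $C$, so it lies in $C$ by the same lemma. Thus $a$ and $e$ are both bases of $U(N)/U(M)$. We may therefore write $e=f^r$ and $a=mf^\Delta$, where $r\geq1$, the tuple $f$ is green, $m\in U(M)^n$, and $\Delta$ is a non-singular integer matrix acting by monomials.

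Put $\rho(x)=x^r$ and $\phi(x)=mx^\Delta$. The variety $\rho^{-1}(W)$ is irreducible. So is $\phi^{-1}(V)$, being the image of $\sqrt[d]{m^{-1}V}$ under $x\mapsto x^{d\Delta^{-1}}$, where $d=|\det\Delta|$. Both have dimension $n/2$ and contain $f$, so both equal $Z=\loc(f/M)$. Up to translation, $\rho$ and $\phi$ are isogenies. So taking images of irreducible varieties, or components of their preimages, preserves $\dim$ and $\ldim$. It follows that $\rho^{-1}(W^\circ)=Z^\circ=\phi^{-1}(V^\circ)$.

Given a solution $e'$ of $W$, choose a green $f'$ with $\rho(f')=e'$. Then $\phi(f')$ is a solution of $V$, and it determines $e'$ modulo torsion.
\end{proof}

\subsection{Codes with many solutions}

Let $M\subseteq N$. A code $W$ over $N$ \emph{descends to $M$} if $uW$ is defined over $M$ for some green tuple $u$ from $N$.

\begin{lemma}\label{L:uncountable}
Let $N\in\K$ and let $W\subseteq\Gm^n$ be a code over $N$.
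\begin{enumerate}[\upshape(1)]
\item Every uncountable set of solutions of $W$ in $N$ is Zariski dense in $W$.
\item Suppose that $M\leq N$ and that $W$ does not descend to $M$. Let $W$ be defined over $C$, where $M\subseteq C\subseteq N$ and $\trd(C/M)$ is finite. Then all but countably many solutions of $W$ in $N$ are generic over $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z\subsetneq W$ be a variety over $N$. By Lemma~\ref{L:basic}(2), $Z$ and $W$ are defined over a countable $B\leq N$. By Lemma~\ref{L:solution}, all solutions on $Z$ lie in $B$.

(2) Enlarging $C$, we may assume $C\leq N$. By Lemma~\ref{L:solution} it suffices to show that $C$ contains only countably many solutions. Otherwise, since $U(C)/U(M)$ is countable, uncountably many of them lie in a single coset $e\cdot U(M)^n$. By (1), the $M$-points of $e^{-1}W$ are then dense. So $e^{-1}W$ is defined over $M$, a contradiction.
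\end{proof}

\begin{prop}\label{P:mu}
For each $j\geq1$ there is an integer $\mu(j)$ with the following property. Let $N\in\K$, and let $W\subseteq\Gm^n$ be a code over $N$ of complexity $\leq j$ with more than $\mu(j)$ solutions in $N$.
\begin{enumerate}[\upshape(a)]
\item If $M\leq N$ and $\cd(N/M)\leq j$, then $W$ descends to $M$.
\item If $N=A\otimes_BM$ with $B\leq M$, then $W$ descends to $A$ or to $M$.
\item The solutions of $W$ in $N$ meet more than $j$ cosets of $\Tor^n$.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to find a bound for each clause separately. Suppose we have counterexamples indexed by $i\in\N$, in which $W_i$ has at least $i$ solutions in $N_i$, and take a non-principal ultraproduct. Then $N\in\K$, and $W$ is a code with uncountably many solutions in $N$. Let $k=\dim W$. If $W$ descends to an ultraproduct of substructures, then almost all $W_i$ descend to the factors. So for (a) and (b) it is enough to prove the conclusion for $W$.

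(a) By Lemma~\ref{L:semi}, $M\leq N$ and $\cd(N/M)\leq j$. Let $W$ be defined over $C\supseteq M$ with $\trd(C/M)$ finite. If $W$ does not descend to $M$, Lemma~\ref{L:uncountable}(2) yields solutions $e_1,e_2,\dots$, each generic over $C$ and the previous ones. Then
\[
\cd(e_1,\dots,e_t/M)\geq 2kt-\bigl(kt+\trd(C/M)\bigr),
\]
which exceeds $j$ for large $t$, a contradiction.

(b) We have $A\leq N$ by Lemma~\ref{L:semi}. By \L o\'s's theorem, $U(N)=U(A)U(M)$, and $A$ and $M$ are linearly disjoint over $B$. The solutions of $W$ are dense, so $W$ is defined over $\acl(AM)$. Hence it is defined over $C=\acl(AM_0)$ for some $B\subseteq M_0\subseteq M$ with $\trd(M_0/B)$ finite. If $W$ does not descend to $A$, then by Lemma~\ref{L:uncountable}(2) some solution $am$, with $a\in U(A)^n$ and $m\in U(M)^n$, is generic over $C$. As $M$ and $C$ are independent over $M_0$,
\[
a^{-1}W=\loc(m/C)=\loc(m/M_0).
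\]
So $W$ descends to $M$.

(c) We claim that there is a bound $t(j)$ on $|W^\circ\cap\Tor^n|$ for codes of complexity $\leq j$. If not, form an ultraproduct as above, with $U(N_i)=\Tor$. By Lemma~\ref{L:torsion}, $\cd(N/\Qa)=0$. By the proof of (a) we may assume that $W$ is defined over $\Qa$. Some solution $e$ lies outside $\Qa$, and Lemma~\ref{L:solution} gives $\cd(e/\Qa)=k>0$, a contradiction. Applying the claim to the translates of $W$, we see that each coset of $\Tor^n$ contains at most $t(j)$ solutions. So any $\mu(j)\geq j\,t(j)$ will do.
\end{proof}

The bound $t(j)$ is a well-known uniform version of Laurent's theorem; on deriving such bounds by compactness, see \cite{Sca}.

\section{The main result and its proof}\label{S:main}

Fix $\mu$ as in Proposition~\ref{P:mu}. A code over $N$ \emph{violates $\mu(j)$ in $N$} if it has complexity $\leq j$ and more than $\mu(j)$ solutions in $N$.

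\begin{definition}
Let $\Km$ be the class of $N\in\K$ in which no code violates any $\mu(j)$. A structure $M\in\Km$ is \emph{closed} if $M[V]\notin\Km$ for every code $V$ over $M$.
\end{definition}

The class $\Km$ is closed under substructures and unions of chains. It is elementary by Theorem~\ref{T:elementary} and Lemma~\ref{L:definable}. By Proposition~\ref{P:mu}(c), it contains $(\Qa,\nu)$ for every divisible $\nu\subseteq\Tor$.

\subsection{Amalgamation}

\begin{lemma}\label{L:generic}
If $M\in\Km$, $M\subseteq N$ and $\cd(N/M)=0$, then $N\in\Km$.
\end{lemma}

\begin{proof}
We have $M\leq N$, so $N\in\K$. Suppose that $W$ violates $\mu(j)$ in $N$. By Proposition~\ref{P:mu}(a) we may assume that $W$ is defined over $M$. As $M\in\Km$, some solution $e$ is not in $M$. Then $\cd(e/M)=\cd W>0$ by Lemma~\ref{L:solution}, a contradiction.
\end{proof}

\begin{prop}\label{P:amalgam}
Let $A,M\in\Km$, let $B\leq A$ be minimal, and let $B\leq M$. Then either $A\otimes_BM\in\Km$, or $A$ embeds self-sufficiently into $M$ over $B$.
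\end{prop}

\begin{proof}
Both $A$ and $M$ are self-sufficient in $N=A\otimes_BM$, so $N\in\K$. Suppose that $W$ violates $\mu(j)$ in $N$. Neither $A$ nor $M$ contains all the solutions of $W$ if $W$ is defined over it, since both are in $\Km$.

By Proposition~\ref{P:mu}(b) we may assume that $W$ is defined over $M$ or over $A$. In the first case, take a solution $am$ outside $M$, with $a$ green in $A$ and $m$ green in $M$. By Lemma~\ref{L:solution} and \eqref{E:amalgam},
\begin{equation}\label{E:desc}
W=m\cdot\loc(a/B),
\end{equation}
so $W$ descends to $B$. The second case is symmetric. We may thus assume that $W$ is defined over $B$.

Now every solution lies in $A$ or in $M$. Indeed, a solution $am$ outside $M$ satisfies \eqref{E:desc}. Since $W$ has finite stabiliser, this makes $m$ algebraic over $B$, and so $am$ lies in $A$. Consequently there are solutions $e$ in $A$ and $e'$ in $M$, neither of them in $B$. By Lemma~\ref{L:solution} and minimality,
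\[
A=\acl(Be)\cong B[W]\cong\acl(Be')\leq M.\qedhere
\]
\end{proof}

\subsection{Axiomatisability of closedness}

\begin{prop}\label{P:closed}
The class of closed structures is elementary.
\end{prop}

\begin{proof}
Let $M\in\Km$, and let $V$ be a code over $M$ of complexity $\leq j$ with $M[V]\notin\Km$. We first show that some $\mu(l)$ with $l\leq\max(j,\mu(j))$ is violated in $M[V]$. Suppose that $W$ violates $\mu(l)$ for a larger $l$. Since $\cd(M[V]/M)=\cd V\leq l$, we may assume by Proposition~\ref{P:mu}(a) that $W$ is defined over $M$. It then has a solution outside $M$. By Proposition~\ref{P:mu}(c) and Lemma~\ref{L:transfer}, $V$ has more than $l>\mu(j)$ solutions. So $V$ itself violates $\mu(j)$.

Now let $M$ be an ultraproduct of closed structures $M_i$, and let $V$ be a code over $M$. Write $V$ as an ultraproduct of codes $V_i$ of bounded complexity, and put $N_i=M_i[V_i]=\acl(M_ia_i)$. By the previous paragraph, one and the same $\mu(l)$ is violated in almost all $N_i$. Hence $N\notin\Km$.

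By Lemma~\ref{L:semi}, $M\leq N$ and $\cd(N/M)\leq\cd V$. The tuple $a$ is a solution of $V$ outside $M$, so $P=\acl(Ma)\cong M[V]$ and $\cd(a/M)=\cd V$ by Lemma~\ref{L:solution}. Now \eqref{E:add} gives $\cd(N/P)=0$. By Lemma~\ref{L:generic}, $P\notin\Km$. Thus $M$ is closed.

Finally, suppose that an ultrapower $M'$ of a structure $M$ is closed. Then $M\in\Km$. For a code $V$ over $M$, the corresponding ultrapower of $M[V]$ contains a copy of $M'[V]$, as we just saw. So $M[V]\notin\Km$, and $M$ is closed.
\end{proof}

\subsection{The bad field}

Fix a divisible $\nu\subseteq\Tor$. Let $T^\mu$ be the theory whose models are the closed structures with green torsion $\nu$ and infinitely many green points.

\begin{lemma}\label{L:consistent}
The theory $T^\mu$ has a model.
\end{lemma}

\begin{proof}
The structure $M_0=(\Qa,\nu)[\Gm]$ is in $\Km$ by Lemma~\ref{L:generic}. Build a chain of countable structures as follows. At stage $t$ consider a code $V$ over $M_t$; put $M_{t+1}=M_t[V]$ if this is in $\Km$, and $M_{t+1}=M_t$ otherwise. Arrange that every code $V$ over the union $M$ is considered infinitely often. Each successful step adds a solution of $V$, so $M_t[V]\notin\Km$ for some $t$. Since $M_t[V]$ embeds in $M[V]$, the structure $M$ is closed.
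\end{proof}

To avoid confusion with $\acl$, we say \emph{$T^\mu$-algebraic} for algebraic in the model-theoretic sense.

\begin{prop}\label{P:rich}
Let $M\models T^\mu$ be $\omega$-saturated, and let $B\leq M$ have finite transcendence degree.
\begin{enumerate}[\upshape(1)]
\item If $g\in U(M)$ is not $T^\mu$-algebraic over $B$, then $B[\Gm]\cong\acl(Bg)\leq M$, with $g$ as the distinguished green point.
\item There is $c\in U(M)+U(M)$ such that $\acl(Bc)$ is white generic over $B$ and self-sufficient in $M$.
\item Every $A\in\Km$ of finite transcendence degree with $B\leq A$ embeds self-sufficiently into $M$ over $B$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $B\subseteq C\subseteq M$ with $\trd(C/B)$ finite and $\delta(C/B)=0$. By Lemma~\ref{L:minimal}, $C/B$ is a tower of prealgebraic extensions. Each is generated by a solution of a code over the preceding field, and the solutions of a code form a finite definable set. So $C$ is $T^\mu$-algebraic over $B$. Hence $\delta(C/B)\geq1$ whenever $g\in C$. As $\delta(\acl(Bg)/B)\leq1$, equality holds, and Lemmas~\ref{L:basic}(2) and~\ref{L:BV} apply.

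(2) Elements as in (1) exist by saturation. Applying (1) twice, we find $D=\acl(Bgh)\leq M$, where $g,h$ are algebraically independent over $B$ and form a green basis of $U(D)/U(B)$. Put $c=g+h$ and $C=\acl(Bc)$. The locus of $(g,h)$ over $C$ is the code $L_c$. Since $L_c$ is free, $U(C)=U(B)$. Moreover $D\cong C[L_c]$, so $C\leq D\leq M$.

(3) By induction we may assume that $B\leq A$ is minimal. The green and white generic extensions of $B$ are unique up to isomorphism, so they are covered by (1) and (2). If $A\cong B[V]$ is prealgebraic, then $A\otimes_BM\cong M[V]\notin\Km$, and Proposition~\ref{P:amalgam} gives the embedding.
\end{proof}

Part (3) says that the $\omega$-saturated models of $T^\mu$ are rich, so $T^\mu$ is the theory of a Fra\"{\i}ss\'e--Hrushovski limit, as in \cite{CH}. We come to the main result.

\begin{theorem}\label{T:main}
For every divisible $\nu\subseteq\Tor$, the theory $T^\mu$ is consistent and complete, it has Morley rank $2$, and $U$ is strongly minimal. In particular, its models are bad fields of characteristic $0$ and rank $2$, with divisible green subgroup and $U\cap\Tor=\nu$.
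\end{theorem}

\begin{proof}
Consistency is Lemma~\ref{L:consistent}. Take two $\omega$-saturated models, and consider the isomorphisms between their self-sufficient substructures of finite transcendence degree. The identity of $\Qa$ is one of them. By Lemma~\ref{L:basic}(2) and Proposition~\ref{P:rich}(3), they form a back-and-forth system. So $T^\mu$ is complete, and these isomorphisms are elementary.

Work in an $\omega$-saturated model $M$. Every finite set lies in some $B\leq M$ of finite transcendence degree. By Proposition~\ref{P:rich}(1), all green elements which are not $T^\mu$-algebraic over $B$ have the same type over $B$. Hence $U$ is strongly minimal.

Let $S=U+U$. The fibre of the addition map $U^2\to S$ above $c\neq0$ consists of the solutions of $L_c$, so it has at most $\mu(2)$ elements. The fibre above $0$ has rank at most $1$. Hence $S$ has Morley rank $2$.

Given $y_1,\dots,y_r\in M$, choose $B$ as above containing them, and $c\in S$ as in Proposition~\ref{P:rich}(2). Each $c-y_s$ generates the same white generic extension of $B$ as $c$. So it has the same type as $c$, and $c-y_s\in S$. The case $r=1$ shows that $M=S-S$, so $M$ has finite Morley rank. The general case shows that finitely many additive translates of $M\setminus S$ never cover $M$. Thus $M\setminus S$ is not generic in the $\omega$-stable group $(M,+)$. Therefore $S$ is generic, and $M$ has Morley rank $2$.
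\end{proof}

\end{document}
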